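\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\cL{\mathcal L}
\newcommand\tl{\tilde}
\DeclareMathOperator\val{val}
\DeclareMathOperator\Log{Log}

\title[Exact bounds for blind phaseless periodic STFT]{The exact number of measurements for signal recovery from blind phaseless periodic short-time Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine how many magnitudes of the periodic short-time Fourier transform are needed to recover a generic signal $x\in\C^N$ together with an unknown window $w\in\C^W$. Let $\alpha$ be the greatest common divisor of $N$ and the step length. For $\alpha<W\le N-\alpha$, a suitable set of $2(N+W-\alpha)$ measurements determines the pair up to trivial ambiguities, and no smaller set does. The previous upper bound was about $(4-1/\alpha)N+(2+1/\alpha)W$. When the step length is coprime to $N$, the result covers every window length for which such recovery is possible.
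\end{abstract}
\maketitle

\section{Introduction}
Let $x\in\C^N$ be a signal and $w\in\C^W$ a window, padded with zeros to length $N$. With indices read modulo $N$, their periodic short-time Fourier transform (STFT) of step length $L$ is
\[
Y_{m,r}(x,w)=\sum_{n=0}^{N-1}x[n]\,w[rL-n]\,e^{-2\pi\iota nm/N},\qquad 0\le m<N,\quad 0\le r<R,
\]
where $\alpha=\gcd(N,L)$ and $R=N/\alpha$. In the blind problem both $x$ and $w$ must be found from some of the magnitudes $|Y_{m,r}(x,w)|$.

Bendory, Cheng and Edidin \cite{BCE} gave the upper bound
\begin{equation}\label{eq:old}
3(2W-1)+\left\lceil (4\alpha-1)(N-W-2\alpha)/\alpha\right\rceil
\end{equation}
on the number of magnitudes needed for a generic pair. To our knowledge it has not been improved. We show that the exact number is $2(N+W-\alpha)$ whenever $\alpha<W\le N-\alpha$. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}, with three propositions deferred to the appendices. Section~\ref{sec:rest} discusses the other window lengths. We study uniqueness only, and make no claim about algorithms or stability.

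\medskip\noindent\textbf{Motivation.}
The blind problem models ptychography with an uncalibrated probe. The regularity of the scan creates ambiguities \cite{Fan,BEE,BCE}, and after these are removed the pair $(x,w)$ has $2(N+W-\alpha)-1$ real parameters. For \emph{generic} linear measurements on a variety, one measurement more than the dimension identifies a point; see \cite{GGU}. That principle does not apply here, because the STFT offers only a finite list of highly structured measurements. We show that the same count is attained nonetheless.

\medskip\noindent\textbf{The phase retrieval problem.}
Balan, Casazza and Edidin \cite{Balan} proved that $2N$ generic phaseless linear measurements determine a generic vector of $\C^N$. Xu \cite{Xu} recently proved, by a degree argument, that $2N-1$ never do. For the non-periodic STFT, Jaganathan, Eldar and Hassibi \cite{JEH} treated known windows, and Bendory, Edidin and Eldar \cite{BEE} solved the blind problem with about $10(N+W)$ measurements. The proof of \eqref{eq:old} starts from the complete Fourier intensities of three sections. It therefore needs $2W-1$ distinct frequencies, which exist only if $2W\le N+1$. Our argument also covers longer windows.

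\section{Main results}\label{sec:main}
The group of trivial ambiguities is $G=S^1\times(\C^*)^\alpha\times\Z_R$, as in \cite{BCE}. An element $(c,\lambda,\theta)$, with $\theta^R=1$, acts by
\[
x[n]\mapsto c\,\lambda_{n\bmod\alpha}\,\theta^{\lfloor n/\alpha\rfloor}x[n],\qquad
w[n]\mapsto c\,\lambda_{-n\bmod\alpha}^{-1}\,\theta^{\lceil n/\alpha\rceil}w[n].
\]
A statement holds for a generic pair $(x,w)$ if it holds outside the zero set of a nonzero polynomial in the real and imaginary parts of the entries.

\begin{theorem}[Sufficiency]\label{thm:upper}
Let $\alpha<W\le N-\alpha$. There is a set of
\[
2(N+W-\alpha)
\]
phaseless periodic STFT measurements, depending only on $N,W,L$, that determines a generic pair $(x,w)$ among all pairs in $\C^N\times\C^W$, up to the action of $G$.
\end{theorem}

\begin{theorem}[Necessity]\label{thm:lower}
Let $\alpha<W\le N$, and fix any set of fewer than $2(N+W-\alpha)$ phaseless periodic STFT measurements. A generic pair shares these measurements with a pair outside its $G$-orbit.
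\end{theorem}

For example, when $N=100$, $W=20$ and $L=5$, the bound \eqref{eq:old} is $383$ and the exact number is $230$. For $\alpha=1$, where \eqref{eq:old} reads $3N+3W-9$, the answer is complete.

\begin{corollary}\label{cor}
Let $N\ge2$ and $\gcd(N,L)=1$. A generic pair can be recovered up to $G$ if and only if $2\le W\le N-1$. In that case the least sufficient number of measurements is $2N+2W-2$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:lower} shows that \eqref{eq:old} needs some restriction on the parameters. For $N=4$, $W=2$, $L=1$ it gives $9$, whereas $10$ measurements are necessary.
\end{remark}

The proof of Theorem~\ref{thm:upper} begins with an idea from Connelly's work on global rigidity \cite{Con}: two generic points with the same measurements satisfy the same linear relation among the differentials of those measurements. In logarithmic coordinates, both points become critical points of one likelihood function. We then send its coefficients to zero one at a time. Such degenerations are studied in \cite{GR,SV,ABF}. Our key observation is that the two factors of a measurement can each vanish to order at most one, while their product vanishes to order two. This forces any competing solution to degenerate along with the true one. Theorem~\ref{thm:lower} is a bilinear counterpart of Xu's theorem, and rests on Mikhalkin's observation \cite{Mik} that half-dimensional amoeba maps have degree zero.

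\section{Proofs}\label{sec:proofs}
\subsection{Preliminaries}
\subsubsection{Notation for the measurements}
Put $\zeta=e^{2\pi\iota/N}$, and call the numbers $z_i=\zeta^i$ \emph{frequencies}. After replacing $x[n]$ by $x[-n]$, the measurements are the values $|p_j(z)|$ at the frequencies, where
\[
y_j[n]=x[j\alpha+n]\,w[n],\qquad p_j(z)=\sum_{n=0}^{W-1}y_j[n]z^n,\qquad j\in\Z_R .
\]
We call $y_j$ the $j$th \emph{section}. If $(x,w)$ has no zero entry, then $(x',w')$ lies in its $G$-orbit exactly when $y'_j=c\theta^jy_j$ for all $j$, with $|c|=1$ and $\theta^R=1$.

\subsubsection{Polynomials with consecutive roots}\label{sec:poly}
We use two Vandermonde facts freely. A Laurent polynomial supported on $m$ consecutive exponents is zero if it has $m$ distinct nonzero roots. Any $k$ monomials of degree less than $N$ are linearly independent on $k$ consecutive frequencies.

By the second fact, a polynomial of degree $m<N$ whose roots are $m$ consecutive frequencies has no zero coefficient. The same then holds for the generic polynomial of degree less than $W$ vanishing at $z_1,\dots,z_k$, where $k\le W-1$. If $k\le W-2$, either its first or its last coefficient can be sent to zero while the others stay nonzero.

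For $W<N$ set
\[
\Pi(z)=\prod_{i=1}^{W-1}(z-z_i)=\sum_n\Pi[n]z^n .
\]
By the $q$-binomial theorem, the arguments of the $\Pi[n]$ form an arithmetic progression, and $|\Pi[n]/\Pi[n-1]|=\sin(\pi(W-n)/N)/\sin(\pi n/N)$. So the moduli are symmetric and increase strictly up to the middle. Cut $\Pi$ anywhere into a head (lower terms) and a tail (higher terms). By the Enestr\"om--Kakeya theorem, the shorter piece has no root on the unit circle. Hence \emph{the head and tail of $\Pi$ have no common nonzero root}.

\subsubsection{Terminology from algebraic geometry}
Let $\F$ be algebraically closed of characteristic zero. Let $A,B\subset\F^S$ be smooth, irreducible, locally closed cones, not contained in any coordinate hyperplane. Write $ab$ for the coordinatewise product. Points may have coordinates in an extension of $\F$, and $(a,b)$ is \emph{generic} if its image in $\PP A\times\PP B$ has maximal transcendence degree.

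\begin{definition}
A \emph{flex} at $(a,b)$ is a tangent vector $(\delta a,\delta b)$ with $b\,\delta a+a\,\delta b=0$. It is \emph{trivial} if it is a multiple of $(a,-b)$.

A \emph{weight} of $a$ is a vector $\omega$ such that $a$ is a critical point of $\sum\omega_i\log a_i$ on $A$; necessarily $\sum\omega_i=0$. The pair $(A,B)$ is \emph{free} if a generic $(a,b)$ has a common weight that is generic in this hyperplane.

Let $\Gamma$ be a finite group of diagonal matrices preserving $A$ and $B$. The pair is \emph{identifiable up to $\Gamma$} if, for generic $(a,b)$, every $(a',b')\in\overline A\times\overline B$ with $a'b'=ab$ has $a'$ proportional to a point of $\Gamma a$. Bars on varieties denote closures.
\end{definition}

The pairs (point of $\PP A$, weight) form a vector bundle of total dimension $|S|-1$. So if $\omega$ is generic, then $(a,\omega)$ is generic in this bundle, $a$ is algebraic over $\F(\omega)$, and $a$ is a nondegenerate critical point on $\PP A$. A pair of lines is free. Freeness persists when a further coordinate, not identically zero, is appended: lift the critical points by Hensel's lemma from the value $0$ of the new weight.

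Distinguish coordinates $1,\dots,n$ and put $A_k=A\cap\{a_1=\dots=a_k=0\}$, viewed in the remaining coordinates. We call these coordinates a \emph{flag} if each $A_k$ is irreducible and cut out transversally, no other coordinate vanishes identically on $A_n$, and the same holds for $B$. Consider two conditions.
\begin{itemize}
\item[(F)] For each $1\le k\le n$, at some (hence a generic) point of $A_k\times B_k$, every flex tangent to $A_{k-1}\times B_{k-1}$ is trivial.
\item[(T)] There is a finite-dimensional space $\Xi$ of polynomial vector fields, tangent to $A$ and spanning $T_aA$ at a generic $a\in A_n$, with the following property. If the zero coordinates of $a\in\overline A$ are exactly $1,\dots,k$, where $k\le n$, then $\Xi(a)$ projects onto these $k$ coordinates. If moreover $k=n$, then $a\in A$.
\end{itemize}
Linear spaces satisfy (T), with the constant vector fields. By semicontinuity, (F) implies that every pair $(A_k,B_k)$ has only trivial flexes at a generic point. The next result is proved in Appendix~\ref{app:flag}.

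\begin{proposition}\label{prop:flag}
Suppose that a flag satisfies \textup{(F)} and that $(A_n,B_n)$ is free. Then $(A,B)$ is free, and the following hold.
\begin{enumerate}
\item If $A$ and $B$ satisfy \textup{(T)} and $(A_n,B_n)$ is identifiable up to $\Gamma$, then so is $(A,B)$.
\item Let $A,B,A',B'$ be linear spaces of dimension $n+1$, on each of which the coordinates $1,\dots,n$ are independent. If a generic product $ab$ equals some $a'b'$ with $(a',b')\in A'\times B'$, then the lines $A_nB_n$ and $A'_nB'_n$ coincide.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:upper}}
The hypothesis forces $R\ge3$. Write
\[
g=N-W-\alpha\ge0,\qquad W=t+h\quad\text{with }\alpha\mid t,\ \ 1\le h\le\alpha .
\]
We must use $4W+2g$ measurements. Sections $0$ and $1$ involve $x[0],\dots,x[W+\alpha-1]$. We call the other $g$ entries of $x$ the \emph{gap}, and the other sections \emph{outer}.

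\subsubsection{Strategy of the proof}
We choose sets $S_j$ of frequencies for some sections $j$, which include $0,1$ and cover the gap. Let $V$ be the variety of arrays $(y_j)$ of these sections for which $y_0,y_1$ have no zero entry. If we normalize $w[0]=\dots=w[\alpha-1]=1$, then $y_0,y_1$ determine $w$ and $x[0],\dots,x[W+\alpha-1]$ recursively. Thus $y_0$, $y_1$ and the gap identify $V$ with $(\C^*)^{2W}\times\C^g$, and $V$ is the open subset of $\overline V$ where $y_0,y_1$ have no zero entry.

Replace the complex conjugate of $y$ by an independent array $\tl y$, and put $\tl p_j(z)=\sum\tl y_j[n]z^{-n}$. We prove the following.
\begin{itemize}
\item[(I)] For generic $(y,\tl y)\in V\times V$, every $(y',\tl y')\in\overline V\times\overline V$ with the same products $p_j(z)\tl p_j(z)$, $z\in S_j$, satisfies $y_j'=c\theta^jy_j$ with $c\ne0$ and $\theta^R=1$.
\end{itemize}
The exceptional set in (I) is constructible, and conjugate pairs are Zariski dense in $V\times V$. For conjugate pairs the measurements force $|c|=1$. So (I) implies the theorem.

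Fixing the first two sections up to scale makes the problem linear. Let $v=(v_0,v_1)$ have no zero entry, and let $x^0,w^0$ be the entries it determines. The arrays with $y_0=sv_0$ and $y_1=s\rho v_1$ are
\begin{equation}\label{eq:linear}
y_j[n]=\rho^j\,u[j\alpha+n]\,w^0[n],\qquad 0\le j<R .
\end{equation}
Here the non-periodic sequence $u$ equals $sx^0$ on $[0,W+\alpha)$, is arbitrary on the gap, and satisfies $u[N+n]=s'x^0[n]$ with $s'=s\rho^{-R}$. Let $\cL(v)$ be the $(g+2)$-dimensional space of such $u$, with $s,s'$ arbitrary. Its coordinates are $s$, $s'$ and the linear forms $\rho^{-j}p_j(z)$ for outer $j$ and $z\in S_j$. Define $\tl\cL(\tl v)$ in the same way. Knowing $u$ up to scale determines $\rho^R$, and hence $y$ up to the ambiguity in (I).

\subsubsection{Short windows}
Assume that $2W\le N+1$, and that $R\ge4$ or $W=\alpha+1$. Use sections $0,\dots,J$, where $J=R-t/\alpha$. The following is proved in Appendix~\ref{app:short}.

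\begin{proposition}\label{prop:short}
Let $v_0,v_1,\tl v_0,\tl v_1$ be jointly generic over $\C$ up to scale. There are $2\alpha$ frequencies in each section $2\le j<J$, and $2(\alpha-h+1)$ in section $J$, with the following property. The frequencies $z_1,\dots,z_\alpha$ of sections $2,\dots,J-1$, followed by $z_1,\dots,z_{\alpha-h+1}$ of section $J$, are among them and form a flag of length $g+1$ for $(\cL(v),\tl\cL(\tl v))$ satisfying \textup{(F)}.
\end{proposition}

To these $2g+2$ measurements add $2W-1$ in each of sections $0$ and $1$. The total is $4W+2g$.

\smallskip\emph{Step 1. Reduction to an exchange of roots.}
For $j=0,1$ the measurements determine the polynomial $p_j(z)\cdot z^{W-1}\tl p_j(z)$. It is a constant times $2W-2$ factors $1-rz$, and all the parameters $r$ are algebraically independent. Let $\F$ be the algebraic closure of the field they generate. Normalize $v_j[0]=\tl v_j[W-1]=1$, so that $v_j$ and $\tl v_j$ each correspond to half of the factors. As in Fourier phase retrieval \cite{BP}, a competitor redistributes the factors, giving $v',\tl v'$. It has the same $s\tl s$ and $\rho\tl\rho$, and so the same products in the linear model.

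By Proposition~\ref{prop:flag}(2), the coordinatewise product at the end of the flag, normalized by $s=\tl s=1$, is the same for $(v,\tl v)$ and $(v',\tl v')$. We show that this product determines the distribution of the factors. Then Proposition~\ref{prop:flag}(1), with $\Gamma$ trivial, gives (I).

\smallskip\emph{Step 2. No exchange occurs.}
If $W=\alpha+1$, then at the end of the flag every outer section is proportional to $\Pi$. Multiplying the ratios $u[(j+1)\alpha]/u[j\alpha]$ gives
\[
s'=\mathrm{const}\cdot\frac{v_0[\alpha]}{v_0[0]}\frac{v_1[\alpha]}{v_1[0]}\Big(\frac{v_1[0]}{v_0[\alpha]}\Big)^R,
\qquad
s'\tl s'=\mathrm{const}\cdot v_0[\alpha]^{1-R}\,\tl v_0[0]^{-1}\,v_1[\alpha]\,\tl v_1[0]^{R-1}.
\]
The last expression is a monomial in the parameters $r$. Since $R\ge3$, its exponents determine the distribution.

Otherwise $W\ge\alpha+2$ and $R\ge4$, so $g\ge\alpha$ and $J>2$. Eliminate the last $\alpha$ entries of section $2$ using its $\alpha$ prescribed roots. Any other coordinate of this section becomes
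\[
\psi=\sum_{n<W-\alpha}c_n\frac{v_1[n]\,v_1[n+\alpha]}{v_0[n+\alpha]},\qquad c_n\in\C,
\]
and $c_{W-\alpha-1}\ne0$ by Vandermonde. For a parameter $r$ of section $0$, the product $\psi\tl\psi$ has a pole along $r=0$ exactly when $r$ belongs to $v_0$. This determines $v_0,\tl v_0$. The functions $1/(v_0[n]\tl v_0[n'])$, $\alpha\le n,n'<W$, are linearly independent over the field of the parameters of section $1$. The coefficient with $n=n'=W-1$ is a nonzero constant times $v_1[W-1-\alpha]\,v_1[W-1]\,\tl v_1[W-1-\alpha]$. For a parameter $r$ of section $1$, it vanishes along $r=0$ exactly when $r$ belongs to $v_1$. This determines $v_1,\tl v_1$.

\subsubsection{Long windows}\label{sec:long}
It remains to treat $R\ge4$ with $2W\ge N+2$, and $R=3$ with $W\ge\alpha+2$. Now put $J=t/\alpha+1$. Section $J$ consists of a head of $h$ entries, the whole gap, and a tail of $h'=W-h-g$ entries that wrap around. In both cases $h'>0$ and $h'\equiv h\pmod\alpha$, and we have
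\begin{equation}\label{eq:ineq}
h'\ge h,\qquad W\ge g+3 .
\end{equation}
If $R\ge4$, then $t\ge2\alpha$, so section $J-1$ is outer, and it contains the first gap entry when $g\ge1$. We use the following numbers of frequencies.
\[
\begin{array}{l|cccc}
 &|S_0|&|S_1|&|S_{J-1}|&|S_J|\\\hline
R\ge4,\ g\ge1&W+g&W+1&W&W+g-1\\
R\ge4,\ g=0&W&W&W&W\\
R=3&W+\alpha&W+g+1&\text{--}&W+\alpha-1
\end{array}
\]
Each row sums to $4W+2g$; in the last row, $J=2$ and $W+g=2\alpha$. Every entry lies between $W$ and $N$. For $j=0,1$ take $S_j=\{z_1,\dots,z_{|S_j|}\}$. The set $S_J$ is chosen in Step 2, and $S_{J-1}$ is arbitrary when $R\ge4$.

Since $|S_j|\ge W$, evaluating the $p_j$ and the $\tl p_j$ embeds $V$ linearly as cones $A$ and $B$. Our flag is $z_1,\dots,z_{W-1}$ in section $0$, followed by the same frequencies in section $1$. Let $\Gamma$ consist of the maps $y_j\mapsto\theta^jy_j$ with $\theta^R=1$. We check the hypotheses of Proposition~\ref{prop:flag}(1), which then gives (I).

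\smallskip\emph{Step 1. Condition \textup{(T)}.}
Take the vector fields
\begin{equation}\label{eq:eta}
\delta y_j[n]=\eta_j[n]\,y_j[n],\qquad \eta_j[n]=\xi[j\alpha+n]+\beta[n],\qquad \xi\in\C^N,\ \beta\in\C^W .
\end{equation}
They span the tangent space at arrays without zero entries, and $\eta_0,\eta_1$ can be prescribed arbitrarily. At a point as in (T), both $y_0$ and $y_1$ are nonzero. A nonzero section with $k$ consecutive roots has more than $k$ nonzero entries, so its values at these roots can be moved independently. At the end of the flag $y_0,y_1$ are nonzero multiples of $\Pi$, so the point lies in $A$. The same argument applies to $B$.

\smallskip\emph{Step 2. The end of the flag.}
Here \eqref{eq:linear} holds with $x^0=1$ and $w^0=\Pi$. No other coordinate vanishes identically, because the outer sections meet the gap or, if $g=0$, because of Section~\ref{sec:poly}. Keep one remaining coordinate from each of sections $0,1$, and all those of section $J$. They are related to the coordinates of the linear model by a monomial map whose exponent matrix is nonsingular, and so induces an isomorphism of weights. It therefore suffices to show that this linear model is free and identifiable. Its coordinates are $s$, $s'$ and the values on $S_J$ of
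\[
p=sH+z^hE+s'T .
\]
Here $H$ and $T$ are the first $h$ and last $h'$ terms of $\Pi$, and $E$ is an arbitrary polynomial of degree less than $g$.

Apply Proposition~\ref{prop:flag} to the flag consisting of $s'$ and, if $g\ge1$, any $g-1$ frequencies of $S_J$ followed by $s$. It ends at the line spanned by $z^hQ$, where $Q$ has exactly these $g-1$ roots, or by $H$ if $g=0$. No other coordinate vanishes there. We verify (F), starting from the end. Once $s'=\tl s'=0$, the flex equation
\begin{equation}\label{eq:flex}
\delta p\,\tl p+p\,\delta\tl p=0
\end{equation}
involves $2(h+g)-1\le|S_J|$ consecutive exponents, by \eqref{eq:ineq}. So it holds identically.

At the step $s$, the quotient $\delta p/p$ is a polynomial in $1/z$ and $\delta\tl p/\tl p$ is a polynomial in $z$. Hence both are constant.

At a frequency step, generic $p,\tl p$ share only the roots imposed so far, and these are simple. Subtract a trivial flex so that $\delta s=\delta\tl s=0$. Then $\delta p/p=-\delta\tl p/\tl p$ vanishes at $0$ and $\infty$. Its only possible pole is a simple one at the current frequency, so it is zero.

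At the step $s'$, suppose first that \eqref{eq:flex} holds at all $N$ frequencies. Modulo $z^N-1$, the coefficient of $z^{h+g}$ comes only from $\delta s'\,T\tl p$. It equals $\delta s'$ times a linear form in $(\tl s,\tl E)$, whose $\tl s$-coefficient is $\sum_{i<h}\Pi[h+g+i]\overline{\Pi[i]}$. This sum is nonzero, since its terms have equal arguments. So $\delta s'=0$ at a generic point, and likewise $\delta\tl s'=0$. The flex is then trivial, by the steps already verified. Flexes lie in a space of dimension $2g+4$, and $s$ gives one equation, so some $2g+2$ frequencies already force triviality. By \eqref{eq:ineq} we can include them in $S_J$.

\smallskip\emph{Step 3. Condition \textup{(F)}.}
The following is proved in Appendix~\ref{app:long}, and completes the proof of Theorem~\ref{thm:upper}.

\begin{proposition}\label{prop:long}
In each row of the table, the flag in sections $0$ and $1$ satisfies \textup{(F)}, for every choice of the outer frequencies.
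\end{proposition}

\subsection{Proof of Theorem~\ref{thm:lower}}
Put $D=N+W-\alpha$. Allowing repetitions, we may assume that there are exactly $2D-1$ measurements. Let $X$ be the variety of arrays $(y_j)_{j\in\Z_R}$, modulo scalars, whose entries and measured values are all nonzero. It is smooth of dimension $D-1$. The ratios of the measured values $p_j(z)$ define a map $\phi:X\to(\C^*)^{2D-2}$. Let $\Log$ be the coordinatewise logarithm of the modulus. Points in one fiber of $\Log\circ\phi$ have representatives with equal measurements. The group $G$ acts on $X$ through a finite group of holomorphic maps preserving $\Log\circ\phi$.

If $\Log\circ\phi$ is nowhere a local diffeomorphism, its generic fibers are infinite and we are done. Otherwise the closure $Z$ of $\phi(X)$ in the torus has dimension $D-1$. The map $\Log:Z\to\R^{2D-2}$ is proper. It is not onto, since it misses the region where one monomial of an equation of $Z$ dominates. So its degree is zero, as in \cite{Mik}.

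Discard from $\R^{2D-2}$ the critical values, the image of the singular locus of $Z$, and the image of the locus over which $\phi$ is not a finite unramified covering. These form a semialgebraic set of smaller dimension. Every remaining value of $\Log\circ\phi$ is attained with both signs of the Jacobian. Since $G$ preserves this sign, a generic fiber meets at least two orbits. \qed

\section{The remaining window lengths}\label{sec:rest}
If $W\le\alpha<N$, the sections do not overlap and their phases can be changed independently. If $W=N$, shifting $x$ and $w$ together permutes each section cyclically and preserves all measurements. In both cases recovery up to $G$ is impossible. Together with the two theorems, this proves Corollary~\ref{cor}.

For $\alpha\ge2$ there remain the $\alpha-1$ lengths $N-\alpha<W<N$. Theorem~\ref{thm:upper} cannot extend to all of these. If $R=2$, or if $R=3$ and $W>5\alpha/2$, the whole transform has fewer than $2(N+W-\alpha)$ entries, and Theorem~\ref{thm:lower} rules out recovery. In the other cases we do not know whether the lower bound is attained. Our proof does not apply there, because two adjacent sections are no longer algebraically independent.

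\appendix
\section{Proof of Proposition~\ref{prop:flag}}\label{app:flag}
Label one coordinate outside the flag by $0$, and normalize it to be $1$. Let $K_k$ be the algebraic closure of $\F(\omega_i:i>k)$, where the $\omega_i$ are indeterminates; $\omega_0$ is always chosen to make the sum zero. Embed $K_{k-1}$ in the field of Puiseux series in $\omega_k$ over $K_k$, with valuation $\val$.

\smallskip\emph{Lifting the true solution.}
We construct generic points $(a^k,b^k)\in A_k\times B_k$ over $K_k$ with common weight $\omega$, for $k=n,\dots,0$. Freeness provides the first. Given $(a^k,b^k)$, take local coordinates $(u,a_k)$ on $\PP A_{k-1}$. Put $\varphi=\sum_{i>k}\omega_i\log a_i$, and let $\lambda$ be the value of $\partial\varphi/\partial a_k$ at $a^k$. Define $\tl u,\tl\lambda$ likewise for $B$.

By (F), the forms $d\log(a_ib_i)$, $i>k$, span the cotangent space of $\PP A_{k-1}\times\PP B_{k-1}$ at $(a^k,b^k)$. So the common weights of $a^k,b^k$ form a vector space whose dimension is the transcendence degree of $K_k$ over $\F(a^k,b^k)$, and $\lambda,\tl\lambda$ are independent linear forms on it. Thus $\omega$ is generic in this space, and $\lambda,\tl\lambda$ are algebraically independent over $\F(a^k,b^k)$.

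The critical equations on $A_{k-1}$ are
\begin{equation}\label{eq:crit}
\partial\varphi/\partial u=0,\qquad \omega_k+a_k\,\partial\varphi/\partial a_k=0 .
\end{equation}
At $\omega_k=0$ they have the solution $a^k$, which is simple because $a^k$ is nondegenerate and $\lambda\ne0$. By Hensel's lemma there is a unique solution $a^{k-1}$ reducing to $a^k$. Its $k$th coordinate is $-\omega_k/\lambda+O(\omega_k^2)$. Construct $b^{k-1}$ similarly. The new pair is generic, since $u,\tl u,a_k/b_k$ have algebraically independent residues and $\val b_k=1$. Hence $(A,B)$ is free.

\smallskip\emph{Degenerating a competitor.}
In part (1) put $A'=A$ and $B'=B$. Call $a'\in\overline{A'}(K_k)$ \emph{stationary of level $k$} if its zero coordinates are exactly $1,\dots,k$ and
\begin{enumerate}
\item[(a)] $\sum_{i>k}\omega_i\,d\log a'_i=0$ in the module of differentials of $K_k$ over $\F$;
\item[(b)] some vector $\mu$ annihilates $\Xi(a')$ and has $\mu_i=\omega_i/a'_i$ for $i\notin\{1,\dots,k\}$.
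\end{enumerate}
Let $a'b'=a^0b^0$ over $K_0$. Generic flexes are trivial, so this product has transcendence degree $\dim\PP A+\dim\PP B$, and $(a',b')$ is generic too. We have
\[
\sum\omega_i\,d\log a'_i+\sum\omega_i\,d\log b'_i=\sum\omega_i\,d\log(a^0_ib^0_i)=0 .
\]
The differentials of local coordinates at $a'$ and $b'$ are independent, so $\omega$ is a weight of each. Thus $a',b'$ are stationary of level $0$.

Suppose that $a',b'$ are stationary of level $k-1$, with product $a^{k-1}b^{k-1}$. Evaluate (a) on the derivation $\omega_k\,\partial/\partial\omega_k$ and take the constant term. This gives $\sum_{i>k}\omega_i\val a'_i=0$, so $\val a'_i=0$ for all $i>k$.

If $\val a'_k>0$, then (T) applies to the reduction of $a'$. The equations (b) can then be solved for $\mu_1,\dots,\mu_k$ over the valuation ring, and so $\val a'_k=1-\val\mu_k\le1$. Hence $\val a'_k\le1$ in every case, and similarly $\val b'_k\le1$. Since $\val(a'_kb'_k)=2$, both valuations equal $1$. Reducing (b), and (a) evaluated on $\partial/\partial\omega_i$ for $i>k$, shows that the reductions of $a',b'$ are stationary of level $k$. Their product is $a^kb^k$.

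At level $n$ this proves (2). For (1), identifiability of $(A_n,B_n)$ lets us assume, after applying an element of $\Gamma$ at level $0$, that $a'$ reduces to $a^n$. All the intermediate reductions then lie in $A$, at points where $\Xi$ spans the tangent space. By (b) they satisfy \eqref{eq:crit}. Uniqueness in Hensel's lemma shows in turn that they equal $a^{n-1},\dots,a^0$. \qed

\section{Proof of Proposition~\ref{prop:short}}\label{app:short}
We drop the factors $\rho^j$. An outer section $j$ has $W-\alpha$ entries shared with the preceding section, followed by $e_j$ new gap entries. Here $e_j=\alpha$ for $j<J$ and $e_J=\alpha-h$. Section $J$ ends with $h$ entries proportional to $s'$. These form a generic vector, since $v_0[0],\dots,v_0[h-1]$ affect them and no other outer entries.

\smallskip\emph{The end of the flag.}
By Vandermonde, $s$ and the $g+1$ flag coordinates determine the gap entries and $s'$ successively. So they form a basis of linear forms on $\cL$. Let $p_j^*$ be the sections at the end of the flag, with $s=1$. We claim that $s'\neq0$ there, and that the only roots of $p_j^*$ lying in $\C$ are its flag frequencies, which are simple.

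Specialize both $v_0$ and $v_1$ to the same generic multiple of $\prod_{i\le\alpha}(z-z_i)$ of degree $W-1$. Its top $h$ coefficients are generic, so the basis remains a basis. The solution has $s'=1$, and every section equals that polynomial. This proves the claim, except for excluding the roots $z_{e_J+2},\dots,z_\alpha$ of $p_J^*$ when $h\ge2$. As $v_0[0],\dots,v_0[h-1]$ vary, $p^*_J$ moves through a dense subset of the $(h-1)$-dimensional affine space of polynomials with its first $W-\alpha$ coefficients and its $e_J+1$ prescribed roots. The direction $z^{W-\alpha}\prod_{i\le e_J+1}(z-z_i)$ of this space excludes those roots. The claim holds for $\tl\cL$ by conjugation.

\smallskip\emph{Choosing the frequencies.}
We move up the flag. At stage $k$ we have a set $S'$ of $2\dim\cL_k$ coordinates, containing $s,s'$ and all later flag coordinates, on which $(\cL_k,\tl\cL_k)$ is free with only trivial generic flexes. We start with $\{s,s'\}$. Let the $k$th flag coordinate lie in section $j$. We will add it to $S'$, along with one more frequency of section $j$.

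First, the coordinates $S'$ are injective on $\cL_{k-1}$. Indeed, if $u\in\cL_{k-1}$ vanishes on $S'$, then $p_j$ is supported on its new entries. If $j=J$, or if $k$ is not the last flag coordinate of its section, then $p_j$ has at least $e_j$ roots and vanishes. Otherwise $p_j=cz^{W-\alpha}\prod_{i<\alpha}(z-z_i)$. Section $j+1$ has at least $e_{j+1}+1$ frequencies in $S'$. Eliminating its new entries gives a relation over $\C$ among the entries
\[
y_{j+1}[n]=y_j[n+\alpha]\,v_1[n]/v_0[n+\alpha],\qquad n<W-\alpha,
\]
which involves the last of them. The ratios $v_1[n]/v_0[n+\alpha]$ are linearly independent over $\C$, so $c=0$. In every case $s$ and all flag coordinates vanish on $u$, and $u=0$.

By freeness, the common weight $\omega$ of a generic $(a,b)\in\cL_k\times\tl\cL_k$ gives a generic linear relation $\omega/a$ among the coordinates $S'$ on $\cL_k$. By injectivity, this relation fails on $\cL_{k-1}$. Hence the flex equations of $S'$ are independent on $\cL_{k-1}\times\tl\cL_{k-1}$, and leave one dimension of flexes modulo the trivial ones.

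Some frequency of section $j$ removes this flex. If not, then $\delta p_j/p_j=-\delta\tl p_j/\tl p_j$ identically, since $2W-1\le N$. Normalize $\delta s=\delta\tl s=0$, so that this function vanishes at $0$ and $\infty$. The coefficients of $p_j$ and $\tl p_j$ are independent over $\C$, so their common roots lie in $\C$. By the claim, the only possible pole is a simple one at the $k$th flag frequency. The function is therefore zero. So the flex is tangent to $\cL_k\times\tl\cL_k$ and is trivial, a contradiction.

Adding such a frequency gives (F) at step $k$. Proposition~\ref{prop:flag}, applied to this one step, shows that $(\cL_{k-1},\tl\cL_{k-1})$ is free on the enlarged set. \qed

\section{Proof of Proposition~\ref{prop:long}}\label{app:long}
Write flexes as $(\eta,\tl\eta)$, as in \eqref{eq:eta}. For both $\eta$ and $\tl\eta$,
\begin{equation}\label{eq:shift}
\eta_j[n+\alpha]-\eta_{j+1}[n]\quad\text{is independent of }j .
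\end{equation}
Rescaling a section does not change its flex or tangency equations. By semicontinuity of rank, it is enough to obtain only trivial solutions in a limit, or a succession of limits, of rescaled sections.

Consider the step of the flag given by $z_k$ in section $j\in\{0,1\}$. We choose $k'$ with $k\le k'\le W-1$. We let $p_j$ vanish at $z_1,\dots,z_{k'}$ and $\tl p_j$ at $z_1,\dots,z_k$, and take everything else generic unless stated otherwise. The flex and tangency equations then give:
\begin{itemize}
\item[(Z)] $\delta p_j$ vanishes at $k'-1$ of the roots of $p_j$. If $\eta_j$ is a constant $c$, then $\delta\tl p_j+c\tl p_j$ vanishes at $|S_j|-k'+k-1$ frequencies, which are consecutive if $k=1$.
\end{itemize}
For steps in section $1$, we also know that $\eta_0=-\tl\eta_0$ is constant.

\subsection{The case $R\ge4$, $g\ge1$}
Send the gap entries of $\tl x$ to infinity at a common rate, so that $\tl p_J$ becomes a generic polynomial supported on the gap. Equation \eqref{eq:flex} for section $J$ then has $W+g-1$ exponents and holds identically. As $p_J,\tl p_J$ have no common nonzero root, we may subtract a trivial flex to get $\eta_J=0$, and $\tl\eta_J=0$ on the gap.

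Next let the first gap entry dominate, so that $\tl p_{J-1}$ becomes a monomial. Then $\eta_{J-1}=-c$ is constant, where by \eqref{eq:shift}
\begin{equation}\label{eq:drift}
c=\tl\eta_{J-1}[h+\alpha]=\tl\eta_0[h+\alpha]-\tl\eta_1[h].
\end{equation}
For $j=0,1$ it follows that
\begin{equation}\label{eq:jump}
\eta_j[n]=\begin{cases}c\,(j-J+R),& j\alpha+n<h',\\ c\,(j-J),& j\alpha+n\ge t.\end{cases}
\end{equation}
Thus $\eta$ is determined by $c$ and the $g$ values $\eta_0[h'],\dots,\eta_0[t-1]$.

\emph{Steps in section $1$.} As $\eta_0$ is constant, \eqref{eq:jump} gives $c=0$ and $\eta=0$. Then $\tl\eta_0=0$, and (Z) with $k'=k$ gives $\tl\eta_1=0$.

\emph{Steps in section $0$.} Take $k'=\max(k,g+1)$. Then $\delta p_0$ has at least $g$ roots, so $c$ determines $\eta$, in a way that does not depend on $y_1$.

If $\eta_1$ is constant, then $c=0$. Indeed, $\eta_0$ is then constant for $n\ge\alpha$, by \eqref{eq:shift}. If $h'>\alpha$, apply \eqref{eq:jump}. Otherwise $g=t-h'\ge\alpha$. Then $\delta p_0$ minus a multiple of $p_0$ has degree less than $\alpha$ and $g$ roots, so $\eta_0$ is constant and \eqref{eq:jump} applies again.

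Now take $y_1$ generic subject to $p_1(z_1)=0$. The equation $\delta p_1(z_1)=0$ forces $\eta_1$ to be constant, so $\eta=0$. The other $W$ frequencies of $S_1$ give $\tl\eta_1=0$. By (Z), $\delta\tl p_0$ has at least $W$ roots if $k\ge2$. If $k=1$, it has $W-1$ consecutive roots and, by \eqref{eq:drift}, a zero coefficient. In both cases $\tl\eta_0=0$.

\subsection{The case $R\ge4$, $g=0$}
Here $W=(R-1)\alpha$ and the outer sections are $-m$ for $m=1,2$. Their heads and tails are
\begin{equation}\label{eq:prod}
y_{-m}[n]=y_0[n]\prod_{i=0}^{R-m-1}\frac{y_1[n+i\alpha]}{y_0[n+i\alpha]}\quad(n<m\alpha),\qquad
y_{-m}[n]=y_0[n]\prod_{i=1}^{m}\frac{y_0[n-i\alpha]}{y_1[n-i\alpha]}\quad(n\ge m\alpha).
\end{equation}
Scale $\tl y_1$ to infinity, so that only the heads of $\tl y_{-1},\tl y_{-2}$ survive.

\emph{Steps in section $0$.} Take $k'=k$. Send $\tl y_1[n]$ to zero for all $n\not\equiv-1\pmod\alpha$, using $\delta\tl y_1[n]$ in place of $\tl\eta_1[n]$ as the unknown for these $n$. The head entries in these residue classes vanish together with their differentials, since each has at least two vanishing factors. Then send $\tl y_1[\alpha-1]$ to zero, keeping $\tl\eta_1[\alpha-1]$ as an unknown. Now $\tl p_{-1}$ and $\tl p_{-2}$ are monomials. After subtracting a trivial flex,
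\[
\eta_{-1}=-\tl\eta_{-1}[\alpha-1]=0,\qquad \eta_{-2}=-\tl\eta_{-2}[2\alpha-1]=:-c .
\]
So \eqref{eq:jump} holds, with $h'=t>\alpha$. As before, a generic $y_1$ with $p_1(z_1)=0$ forces $c=0$ and $\eta=0$. Then $\delta\tl p_1$ has $W-1$ consecutive roots and a zero coefficient in position $\alpha-1$, so it vanishes. By \eqref{eq:prod}, the equation $c=0$ becomes $\sum_{i=3}^{R-1}\tl\eta_0[i\alpha-1]=0$.

Also, $\delta\tl p_0$ vanishes on $S_0\setminus\{z_k\}$. Let $\Lambda=\prod_{i\le W,\,i\ne k}(z-z_i)$. After conjugating, $\tl\eta_0=0$ will follow if
\[
\sum_{i=3}^{R-1}\frac{\Lambda[i\alpha-1]}{y[i\alpha-1]}\ne0
\]
for a generic section $y$ with roots $z_1,\dots,z_k$. For $k\le W-2$, send $y[W-1]$ alone to zero. For $k=W-1$ we may take $y=\Pi$. Then $\Lambda$ is a combination of $\Pi(z)$ and $\Pi(\zeta z)$, and comparing extreme coefficients gives
\[
\frac{\Lambda[n]}{\Pi[n]}=\frac{1-\zeta^W}{1-\zeta^{W-1}}\Big(1+\frac{\zeta-1}{1-\zeta^W}\,\zeta^n\Big).
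\]
Since $|\zeta-1|\le|1-\zeta^W|$, each bracket is zero or has positive real part. It is nonzero for $n=W-1$, so the sum is nonzero. Finally, $\tl\eta_{-1}[\alpha-1]=0$ gives $\tl\eta_1[\alpha-1]=0$.

\emph{Steps in section $1$.} Take $k'=\max(k,\alpha+1)$ and normalize $\eta_0=\tl\eta_0=0$. Scale $y_1$ to zero, so that only the tails of $y_{-1},y_{-2}$ survive. In both outer sections \eqref{eq:flex} now has $W-1$ exponents and holds identically.

We claim that $\delta p_{-1}/p_{-1}$ is constant. For $\alpha=1$ this holds because $\tl p_{-1}$ is a monomial. If $\alpha\ge2$ and $k\le W-2$, then $k'\le W-2$. Sending $y_1[0]$ alone to zero makes $p_{-1}$ a monomial, so generic $p_{-1},\tl p_{-1}$ have no common nonzero root. If $k=W-1$, then $p_{-1}$ is proportional to the tail $T=\sum_{n\ge\alpha}\Pi[n]z^n$. Moreover $\eta_1[n]$ is a combination of $1$ and $\zeta^n$, so $\delta p_{-1}$ is a combination of $T(z)$ and $T(\zeta z)$. Truncating the identity $(z-\zeta^{W-1})\Pi(\zeta z)=\zeta^{W-1}(z-1)\Pi(z)$ gives
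\[
(z-\zeta^{W-1})T(\zeta z)-\zeta^{W-1}(z-1)T(z)=\zeta^{W-1}(1-\zeta^\alpha)\Pi[\alpha]z^\alpha .
\]
So $T(\zeta z)/T(z)$ has $W-\alpha-1$ poles, counted with multiplicity, while $\delta\tl p_{-1}/\tl p_{-1}$ has at most $\alpha-1$. This proves the claim.

By \eqref{eq:prod}, $\eta_1$ equals a constant $c$ on its first $W-\alpha$ entries. Hence $\eta_{-m}=-mc$ on the tails and $\tl\eta_{-m}=mc$ on the heads. Comparing the two heads gives $\tl\eta_1=-c$ on its first and last $\alpha$ entries. By (Z), the polynomial $\delta p_1-cp_1$, supported on $\alpha$ exponents, vanishes. Then so does $\delta\tl p_1+c\tl p_1$, which has $W-2\alpha$ exponents and at least $W-\alpha-1$ roots. Now \eqref{eq:prod} gives $c=\tl\eta_{-1}[0]=-(R-1)c$, so $c=0$.

\subsection{The case $R=3$}
Here $W=\alpha+h$ and $g=\alpha-h$, with $h\ge2$. Scale $\tl y_1$ and the gap so that only the first $\alpha$ entries of $\tl y_2$ survive. Then \eqref{eq:flex} holds identically in section $2$. Also $p_2,\tl p_2$ have no common nonzero root. For $g\ge1$ this is because the gap is generic. For $g=0$, the scale of $y_1$ is generic, and the head and tail of $p_2$ have no common nonzero root, as one sees at $y_0=y_1=\Pi$.

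So we may assume that $\eta_2=0$, and that $\tl\eta_2=0$ on its first $\alpha$ entries. In blocks of lengths $h,g,h$, relation \eqref{eq:shift} gives
\begin{equation}\label{eq:three}
\eta_0=(P,E_0,Q),\quad \eta_1=(P+Q,E_1,-P),\quad \tl\eta_1[n]+\tl\eta_1[n+\alpha]=\tl\eta_0[n+\alpha]\ \ (n<h).
\end{equation}

We use the following observation about the section $j$ of the current step. \emph{If $k'\ge g+2$ and $\eta_j$ is constant on its first block and on its last block, then $\eta_j$ is constant.} Indeed, subtract a constant so that $\deg\delta p_j<\alpha$. If $k'>\alpha$, then $\delta p_j=0$ by (Z). Otherwise the first block of $y_j$ is a generic vector. So $g+1$ roots force the constant on that block to vanish, and then the middle block vanishes too.

\emph{Steps in section $1$.} Take $k'=\max(k,g+2)$. If $\eta_0=c$, then $\eta_1=(2c,E_1,-c)$. The observation gives $\eta=0$, and so $\tl\eta_0=0$. If $k\ge2$, then (Z) gives $\tl\eta_1=0$. If $k=1$, then $\delta\tl p_1$ is a multiple of a fixed polynomial without zero coefficients. Taking $\tl y_1[W-1]$ small, we see from \eqref{eq:three} with $n=h-1$ that the multiple is zero.

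\emph{Steps in section $0$.} Take $k'=\max(k,\alpha)$. By (Z), $\eta$ lies in a space $U$ of dimension at most $\alpha+1$, independent of $\tl y_1$. If $\eta\in U$ has $\eta_1=c$ constant, then $\eta_0=(-c,E_0,2c)$, and the observation gives $\eta=0$. So $\eta\mapsto\delta p_1/p_1$ embeds $U$ in the space of functions on $S_1$ modulo constants, which has dimension $2\alpha$.

Send the first $h$ entries of $\tl y_1$ to zero. Then $\tl p_1$ has $\alpha-1$ generic nonzero roots $r_i$, and $\delta\tl p_1/\tl p_1$ lies in the span of $1$ and the $1/(z-r_i)$. As $r$ varies, the functions $1/(z-r)$ span all functions on $S_1$. So $\alpha-1$ generic ones are independent modulo the constants and the image of $U$. Hence $\eta=0$, and $\tl\eta_1=0$ on its last $\alpha$ entries. Finally (Z) gives $\tl\eta_0=0$, and \eqref{eq:three} gives $\tl\eta_1=0$. \qed

\end{document}
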